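\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypothesis}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\gc}{\mathfrak g_{\mathbb C}}
\newcommand{\A}{\mathcal A}
\newcommand{\Hs}{\mathcal H}
\newcommand{\fx}{\mathfrak x}
\newcommand{\fy}{\mathfrak y}
\newcommand{\fd}{\mathfrak d}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\cz}{\mathsf{cz}}
\newcommand{\cont}{\mathfrak{cont}}
\newcommand{\p}{\partial}
\newcommand{\ov}{\overline}

\title{A short construction of vortex Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
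We give a short proof of Xu's theorem that the vortex Floer complex of an aspherical Hamiltonian $G$-manifold is defined over $\Z$ for generic admissible data, and that its homology is an invariant. The proof eliminates the connection in two ways. In temporal gauge the connection is a primitive of the moment map, so compactness follows by ordinary bootstrapping. Near the zero level it is a function of the $1$-jet of the map, so the unique continuation needed for transversality is Aronszajn's theorem in the orbit space.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
On a general closed symplectic manifold, multiply covered spheres of negative Chern number prevent one from defining Floer homology by a generic choice of almost complex structure. Suppose that the manifold is a quotient $\ov M=\mu^{-1}(0)/G$ of an aspherical manifold $M$. Cieliebak, Gaio and Salamon \cite{CGS} proposed to work in $M$, where there are no holomorphic spheres, and to impose $\mu=0$ by a Lagrange multiplier. Frauenfelder \cite{Fr1,Fr2} developed a Lagrangian version of this theory, and Xu \cite{Xu} the Hamiltonian version.

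\subsection{The vortex equation and the main theorem}
Let $H=(H_t)$ be a $G$-invariant Hamiltonian. A loop $(x,f)$ in $M\times\g$, with a disc $\hat x$ bounding $x$, has action
\begin{equation}\label{action}
\A_H(x,f,\hat x)=-\int\hat x^*\omega+\int_{S^1}\big(\langle\mu(x),f\rangle-H_t(x)\big)\,dt .
\end{equation}
For invariant compatible almost complex structures $J=(J_t)$, the negative gradient flow is the vortex equation
\begin{equation}\label{vortex}
\p_su+J_t\big(\p_tu+X_\Psi(u)-Y_{H_t}(u)\big)=0,\qquad \p_s\Psi+\mu(u)=0 .
\end{equation}
We call $(J,H)$ \emph{regular} if the linearized equation is onto at every flow line. Admissibility has the same meaning as in \cite{Xu} and is recalled in Definition~\ref{adm}.

\begin{thm}[Xu]\label{main}
Assume Hypotheses \ref{h1} and \ref{h2}.
\begin{enumerate}
\item Every nondegenerate Hamiltonian on $\ov M$ has an admissible lift. If $H$ is admissible, then $(J,H)$ is regular for a residual set of admissible $J$.
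\item For a regular pair, the signed count of solutions of \eqref{vortex} defines a chain complex $(VCF_*(M,\mu;J,H;\Lambda_\Z),\delta_J)$ of modules over the Novikov ring $\Lambda_\Z$. It is generated by classes of critical points of $\A_H$, and is $\Z$-graded by a Conley--Zehnder index.
\item The complexes of any two regular pairs are related by a continuation map, which is a chain homotopy equivalence. The induced isomorphisms on homology are independent of choices and compatible with composition. They identify all these homologies with a single graded module $VHF_*(M,\mu;\Lambda_\Z)$.
\end{enumerate}
\end{thm}

\subsection{The simplifications}
Three steps of the original proof are replaced by short arguments.

\emph{Compactness.} In \cite{Xu} one estimates the Laplacian of the energy density, constructs a gauge at each end, invokes Uhlenbeck's theorem, and proves energy quantization separately. We only integrate the second equation of \eqref{vortex}. This shows that $\Psi$ is as regular as $u$, while the first equation makes $u$ one derivative better than $\Psi$. One decay estimate then gives the limits at the ends, energy quantization, and the control on necks needed for gluing.

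\emph{Transversality.} The key step is to find points at which a flow line is injective modulo $G$. In \cite{Xu} this is deduced from the asymptotic formula of \cite{RS} and an argument in \cite{Fr1}. We prove it directly, using the fact that near $\mu^{-1}(0)$ a flow line projects to a solution of $\Delta y=F(t,y,dy)$ in $M/G$. Genericity then needs only the finite-dimensional Sard theorem.

\emph{Admissible Hamiltonians.} The construction in \cite{Xu} has two cases, according to whether $\dim G\le\dim\ov M$, and the harder one uses Fourier analysis. We give one construction, based on uniqueness for linear ordinary differential equations.

\subsection{Relation to earlier work}
The overall plan is Floer's. The notion of admissibility, which excludes flow lines that move only in the complexified orbit directions, is due to Xu. The search for injective points follows Floer, Hofer and Salamon \cite{FHS}. Its equivariant form, including the use of an asymptotic eigenvector, is due to Frauenfelder \cite{Fr1}. Lemma~\ref{horizontal} uses the convexity argument of Agmon and Nirenberg \cite{AN}, and the exhaustion in Theorem~\ref{generic} is Taubes' trick.

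Decay of vortices was derived from action inequalities by Ziltener \cite{Zi} and by Chen and Wang \cite{CW}. Bootstrapping a finite-dimensional multiplier together with the map is familiar from Rabinowitz Floer homology \cite{CF}. For a related multiplier problem, Bourgeois and Oancea \cite{BO} prove unique continuation by extending Aronszajn's theorem; here the classical theorem suffices. The slice and gluing arguments are the usual ones, and are included for completeness.

The applications in \cite{WX,BX1} build on the construction of \cite{Xu}. The integral Floer theory of \cite{BX2} concerns a different complex, and we do not use it.

\subsection{Organization and conventions}
Section~\ref{s2} fixes the setting. Sections \ref{s3}--\ref{s5} treat asymptotics, Fredholm theory and compactness. Section~\ref{s6} proves part (1) of the theorem, and Section~\ref{s7} proves parts (2) and (3).

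We write $\Theta=\R\times S^1$. No result of \cite{Xu} is assumed. Besides the index formula and the coherent orientations, which are stated where they are used, we need three facts from \cite{MS}.
\begin{enumerate}
\item[(E)] Let $\p_su+J_z(u)\p_tu=h$, where $u$ takes values in a compact set and $J$ is bounded in $C^\infty$. If $u$ and $h$ are bounded in $W^{m,p}$, with $m\ge1$ and $p>2$, then $u$ is bounded in $W^{m+1,p}$ on compact subsets.
\item[(R)] A holomorphic plane with finite energy and precompact image extends to a holomorphic sphere.
\item[(A)] (Aronszajn.) A smooth vector-valued function on a connected planar domain that satisfies $|\Delta y|\le C(|y|+|dy|)$ locally, and vanishes to infinite order at a point, is zero. This applies in particular to solutions of real linear Cauchy--Riemann equations.
\end{enumerate}

\section{The setting}\label{s2}

Let $(M,\omega)$ be connected, with $\omega$ vanishing on $\pi_2(M)$. Let $G$ be a compact connected Lie group acting with equivariant moment map $\mu$. We identify $\g^*$ with $\g$ by an invariant inner product, write $La=X_a$ for the infinitesimal action, and use the conventions $d\langle\mu,a\rangle=\omega(X_a,\cdot)$ and $dH=\omega(Y_H,\cdot)$.

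\begin{hyp}\label{h1}
The map $\mu$ is proper, $G$ acts freely on $\mu^{-1}(0)$, and $\dim\ov M>0$.
\end{hyp}

\begin{hyp}\label{h2}
There are an invariant proper function $\ff\colon M\to[0,\infty)$ and an invariant compatible almost complex structure $\fJ$ such that, outside a compact set,
\[
\langle\nabla_v\nabla\ff,v\rangle+\langle\nabla_{\fJ v}\nabla\ff,\fJ v\rangle\ge0\ \text{ for all }v,\qquad d\ff(\fJ X_\mu)\ge0 .
\]
\end{hyp}

All almost complex structures are invariant, compatible, and equal to $\fJ$ outside a compact set. All Hamiltonians are invariant and compactly supported. We call $H$ \emph{nondegenerate} if the $1$-periodic orbits of the induced Hamiltonian $\ov H$ on $\ov M$ are nondegenerate. This is part of the definition of a regular pair.

The local normal form \cite{GS} identifies a neighbourhood $U=\{|\mu|<\epsilon_0\}$ equivariantly with the product of $\mu^{-1}(0)$ and a ball in $\g$, so that $\mu$ is the second projection. Along $\mu^{-1}(0)$ it gives an $\omega$-orthogonal splitting
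\begin{equation}\label{split}
TM=\mathfrak h\oplus\gc .
\end{equation}
Here $\mathfrak h$ is the horizontal distribution of a connection on $\mu^{-1}(0)\to\ov M$. The bundle $\gc$ is spanned by the $X_a$ and by the vectors $N_b$ tangent to the ball, with $d\mu(N_b)=b$. Its complex structure is $iX_a=N_a$.

\subsection{Critical loops}
The group $LG=C^\infty(S^1,G)$ acts on loops $\gamma=(x,f)$ by $g^*\gamma=(g^{-1}x,\mathrm{Ad}_g^{-1}f+g^{-1}\dot g)$. We consider only loops that are gauge equivalent to one with $x$ contractible. The $L^2$-gradient of the action is
\[
\nabla\A(\gamma)=\big(J_t(\dot x+X_f-Y_{H_t}),\ \mu(x)\big).
\]
The group $LG$ acts freely on the critical loops, and distinct gauge orbits project to distinct periodic orbits of $\ov H$. For nondegenerate $H$ there are therefore finitely many critical gauge orbits.

At a critical loop, the Hessian and the infinitesimal gauge action (up to sign) are
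\begin{align*}
\Hs(\xi,\beta)&=\big(J_t(\nabla_t\xi+\nabla_\xi(X_f-Y_{H_t})+X_\beta),\ d\mu(\xi)\big),\\
\rho a&=(X_a,\,-\dot a-[f,a]),\qquad \rho^*(\xi,\beta)=L^*\xi+\dot\beta+[f,\beta].
\end{align*}
The Hessian is symmetric and $\Hs\rho=0$, so also $\rho^*\Hs=0$. Put
\[
A_\gamma(\zeta,\phi)=(\Hs\zeta+\rho\phi,\ \rho^*\zeta).
\]
In a unitary trivialization of $x^*TM\oplus(\g\otimes\mathbb C)$, this operator has the form $i\p_t+S(t)$ with $S$ symmetric.

\begin{lemma}\label{inv}
If $H$ is nondegenerate, then $A_\gamma\colon W^{1,2}\to L^2$ is invertible.
\end{lemma}

\begin{proof}
Let $(\zeta,\phi)$ lie in the kernel. Since $\Hs\zeta\perp\rho\phi$, both vanish, and so $\phi=0$. Write $\zeta=(\xi,\beta)$. Then $\xi$ is tangent to $\mu^{-1}(0)$ and projects to a periodic solution of the linearized Hamiltonian equation on $\ov M$. Hence $\xi=X_a$ for some $a$. The element $\zeta-\rho a=(0,\beta')$ of $\ker\Hs$ satisfies $X_{\beta'}=0$. Thus $\zeta=\rho a$, and $\rho^*\zeta=0$ gives $\zeta=0$.
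\end{proof}

\subsection{The chain group}
A cap $\hat x$ trivializes $x^*TM$. In this trivialization $A_\gamma$ defines a nondegenerate path of symplectic matrices, whose Conley--Zehnder index we denote by $\cz$. By Lemma~\ref{inv} it does not depend on $J$.

Let $\Gamma$ be the group of spherical classes in $H_2^G(M;\Z)$, modulo those on which both $[\omega^G]=[\omega-\mu]$ and $c_1^G(TM)$ vanish. A capped loop is a disc in the Borel construction of $M$. Two capped loops with gauge equivalent boundaries therefore glue to a sphere, and so differ by a class $B\in\Gamma$. Every class occurs in this way, by taking connected sums.

A \emph{generator} $\fx$ is a capped critical loop, two being identified when their difference is zero. The generators form finitely many free $\Gamma$-orbits. Stokes' theorem and the loop property of the index give
\[
\A_H(B\#\fx)=\A_H(\fx)-\langle[\omega^G],B\rangle,\qquad \cz(B\#\fx)=\cz(\fx)-2c_1^G(B).
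\]
The ring $\Lambda_\Z$ consists of the integral sums $\sum n_Bq^B$ having, for each $K\in\R$, finitely many terms with $\langle[\omega^G],B\rangle>K$. The group $VCF_*$ consists of the integral sums of generators having finitely many terms above each action level. With $q^{-B}\fx=B\#\fx$, it is a free $\Lambda_\Z$-module of finite rank.

\subsection{Flow lines}
We treat the continuation equation together with \eqref{vortex}. A \emph{datum} $\fd=(J,H,\nu)$ is a family, parametrized by $(s,t)\in\Theta$, of almost complex structures, Hamiltonians and invariant vector fields. It equals $(\fJ,0,0)$ outside a compact subset of $M$. As $s\to\pm\infty$ it converges, at the rate $O(e^{-|s|})$ with all derivatives, to $s$-independent triples $\fd_\pm=(J^\pm,H^\pm,0)$ with $H^\pm$ nondegenerate. A pair $(J,H)$ is regarded as a \emph{constant} datum.

A \emph{flow line} is a smooth solution $w=(u,\Psi)$ of
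\begin{equation}\label{flow}
\p_su+J\big(\p_tu+X_\Psi(u)-Y_H(u)\big)=\nu(u),\qquad\p_s\Psi+\mu(u)=0
\end{equation}
on $\Theta$, with $u(\Theta)$ precompact and $E(w)=\int_\Theta|\p_sw|^2<\infty$.

Let $\fd'$ and $\fd''$ be data with $\fd'_+=\fd''_-$. A \emph{stretching family} for them is a smooth family $(\fd_R)_{R\ge0}$ of data with limits $\fd'_-$ and $\fd''_+$. We require that $\fd_R$ equal $\fd'(s+R)$ on $\{s\le0\}$ and $\fd''(s-R)$ on $\{s\ge0\}$, up to an error $O(e^{-R-|s|})$ with all derivatives. Because the space of triples is contractible, data with given limits exist, and so do stretching families with given $\fd_0$.

A family of data is \emph{bounded} if it is bounded in every $C^m$ and equals $(\fJ,0,0)$ outside one compact set. This is required of stretching families.

\section{Local bounds and behavior at the ends}\label{s3}

In this section we fix a bounded family of data and an energy bound $E_0$.

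Since $G$ is compact and connected, every connection on the circle is gauge equivalent to a constant one of norm at most $\operatorname{diam}G$. So for any $s_0$, the action of $LG$ can be used to bound $\Psi(s_0,\cdot)$ in every $C^m$. A gauge in which such bounds hold is called \emph{normalized at $s_0$}.

\begin{lemma}\label{local}
All flow lines take values in one compact subset of $M$. In a gauge normalized at $s_0$, every derivative of $w$ is bounded on $[s_0-r,s_0+r]\times S^1$, by a constant independent of $w$ and $s_0$.
\end{lemma}

\begin{proof}
We first prove the bounds for flow lines with values in a given compact invariant set. The second equation in \eqref{flow} says that
\begin{equation}\label{volterra}
\Psi(s,t)=\Psi(s_0,t)-\int_{s_0}^s\mu(u(\sigma,t))\,d\sigma .
\end{equation}
Thus, on a finite cylinder, $\Psi$ is bounded in $C^0$, and it is bounded in $W^{m,p}$ whenever $u$ is.

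Suppose that $|\p_su_k|$ is unbounded along a sequence. Apply Hofer's lemma \cite{MS} to the functions $\max_t|\p_su_k(s,t)|$. It gives points $z_k=(s_k,t_k)$ and numbers $r_k\le1$ such that $c_k=|\p_su_k(z_k)|$ satisfies $r_kc_k\to\infty$, and $|\p_su_k|\le2c_k$ for $|s-s_k|\le r_k$. Normalize at $s_k$. On this strip $du_k=O(c_k)$ by the first equation, and so $d\Psi_k=O(c_k)$ by \eqref{volterra}.

The maps $u_k(z_k+z/c_k)$ therefore have bounded gradient, and solve Cauchy--Riemann equations whose right-hand sides tend to zero in $C^1$. By (E), a subsequence converges in $C^1_{loc}$ to a nonconstant holomorphic plane of finite energy. By (R), this contradicts asphericity.

Hence $du$ is bounded. Applying \eqref{volterra} and (E) alternately bounds all derivatives.

Apply this to a single flow line. Since its energy is finite, $\mu(u)\to0$ uniformly as $|s|\to\infty$. Choose $c$ such that on $\{\ff>c\}$ all data equal $(\fJ,0,0)$, Hypothesis~\ref{h2} applies, and $|\mu|\ge\epsilon_0$. Then $\{\ff(u)>c\}$ is precompact in $\Theta$. On this set, with $v=\p_su$, differentiating \eqref{flow} gives (as in \cite{CGMS})
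\[
\Delta\ff(u)=\langle\nabla_v\nabla\ff,v\rangle+\langle\nabla_{\fJ v}\nabla\ff,\fJ v\rangle+d\ff(\fJ X_{\mu(u)})\ge0 .
\]
By the maximum principle the set is empty.
\end{proof}

For an interval $I\subset\R$ put $\ell(s)=\operatorname{dist}(s,\p I)$, with $\ell=\infty$ if $I=\R$. Differences of maps into $M$ are taken in a Euclidean embedding.

\begin{prop}\label{decay}
Let $H$ be nondegenerate. There are $\epsilon,\delta>0$ with the following property. Suppose that on $I$ the datum differs from a constant datum $(J,H,0)$ by $O(e^{-\ell(s)})$ with all derivatives, and that $w$ has energy at most $\epsilon$ over every unit subinterval of $I$. Then, in any gauge normalized at a point of $I$, there is a critical loop $\gamma$ with
\[
w(s)-\gamma=O(e^{-\delta\ell(s)})\quad\text{on }I,\text{ with all derivatives.}
\]
The constants depend only on $H$ and the given bounds.
\end{prop}

\begin{proof}
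Let $\A$ be the action functional of $H$, and take its gradient with respect to $J$. Consider a loop close to a critical loop $\gamma$. Since $\rho^*\rho$ is invertible, the implicit function theorem gives a small gauge transformation taking it to $\exp_\gamma\zeta$ with $\rho^*\zeta=0$. Its gradient is $\Hs\zeta+O(\|\zeta\|_{W^{1,2}}^2)$ in $L^2$. Let $a=\A(\exp_\gamma\zeta)-\A(\gamma)$, computed with nearby caps. Lemma~\ref{inv} gives
\begin{equation}\label{loj}
\|\zeta\|_{W^{1,2}}\le C\|\nabla\A\|_{L^2},\qquad |a|\le C\|\nabla\A\|^2_{L^2}.
\end{equation}
The function $a$ is gauge invariant, because $G$ acts freely near $x$.

By Lemma~\ref{local}, we may shorten $I$ by a fixed amount at each finite end. If this amount is large and $\epsilon$ is small, each $w(s)$ is close to a critical loop modulo gauge. Otherwise Lemma~\ref{local} would produce a solution of \eqref{vortex} on a unit cylinder which has zero energy and is not critical. By connectedness, the same critical gauge orbit serves for all $s\in I$.

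Now $\p_sw=-\nabla\A(w)+O(e^{-\ell})$. So for some $c\in(0,1)$, the bounded function $a(s)=a(w(s))$ satisfies
\[
a'\le-\tfrac12\|\nabla\A\|^2+Ce^{-2\ell}\le-c|a|+Ce^{-2\ell}.
\]
Integrate forward to bound $a$ from above, and backward to bound it from below. This gives $|a|\le Ce^{-c\ell/2}$. By the first inequality, the same bound holds for the energy over $[s-1,s+1]$. Interpolating with the bounds of Lemma~\ref{local}, we find that all covariant derivatives of $\p_sw$ are $O(e^{-\delta\ell})$.

Integrating $\p_s\Psi$ and using induction on $m$, we see that $\Psi$ is bounded in every $C^m$ on all of $I$. So the ordinary derivatives of $\p_sw$ decay as well. If $I$ is infinite, let $\gamma$ be the limit of $w$. If $I$ is finite, \eqref{loj} and interpolation give a critical loop $\gamma$ exponentially close to the value of $w$ at the midpoint. In either case, integrating $\p_sw$ proves the estimate, after decreasing $\delta$.
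\end{proof}

In particular every flow line converges exponentially to critical loops at both ends, with no change of gauge. For a constant datum, the case $I=\R$ shows that a flow line of energy at most $\epsilon$ is constant.

We say that $w$ \emph{connects} $\fx$ to $\fy$ if it starts at a loop representing $\fx$, and extending the cap by $u$ gives $\fy$. Let $\mathcal M(\fx,\fy)$ be the set of such flow lines modulo gauge. Differentiating $\A_{H_s}(w(s))$ gives
\begin{equation}\label{energy}
E(w)\le2\big(\A_{H^-}(\fx)-\A_{H^+}(\fy)\big)+\int_\R\big(\sup|\nu_s|^2+2\sup|\p_sH_s|\big)\,ds .
\end{equation}
The last integral is bounded in a stretching family.

\section{The Fredholm problem}\label{s4}

In a general gauge the connection is $\Phi\,ds+\Psi\,dt$, and the equation reads
\begin{equation}\label{general}
\begin{aligned}
\p_su+X_\Phi+J(\p_tu+X_\Psi-Y_H)-\nu&=0,\\
\p_s\Psi-\p_t\Phi+[\Phi,\Psi]+\mu(u)&=0 .
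\end{aligned}
\end{equation}
Solving an ordinary differential equation in $s$ makes $\Phi=0$, uniquely up to $LG$.

Let $w=(u,\Psi)$ be a smooth pair, not necessarily a solution. For $\zeta=(\xi,\psi,\phi)$, let $\exp_w\zeta$ be the map $\exp_u\xi$, formed with an invariant metric, together with the connection $\phi\,ds+(\Psi+\psi)\,dt$. On $\g$-valued functions write $\nabla_t=\p_t+[\Psi,\cdot\,]$, and put
\[
d_w\chi=(X_\chi,-\nabla_t\chi,-\p_s\chi),\qquad d_w^*\zeta=L^*\xi+\nabla_t\psi+\p_s\phi .
\]
We call a family of pairs \emph{bounded} if their values lie in a compact set, all their derivatives are uniformly bounded, and $\sup_t|\mu(u(s,t))|\le\epsilon_0/2$ for $s$ outside a set of uniformly bounded measure.

\begin{lemma}\label{slice}
Uniformly over a bounded family, if $\zeta$ is small in $W^{2,2}$, then $\exp_w\zeta$ is gauge equivalent to $\exp_w\zeta'$ for a unique small $\zeta'\in\ker d_w^*$, and $\|\zeta'\|_{W^{2,2}}\le C\|\zeta\|_{W^{2,2}}$.
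\end{lemma}

\begin{proof}
Where $|\mu(u)|\le\epsilon_0/2$ we have $|\chi|\le C|X_\chi|$. Integrating $\p_s\chi$ across the remaining values of $s$ gives $\|\chi\|_{L^2}\le C\|d_w\chi\|_{L^2}$. Hence the Laplace-type operator $d_w^*d_w\colon W^{3,2}\to W^{1,2}$ has a uniformly bounded inverse. The implicit function theorem gives a unique small $\chi\in W^{3,2}$ such that $e^\chi$ moves $\exp_w\zeta$ into the slice.

For uniqueness, let $g$ be any gauge transformation relating two small elements of the slice. Its covariant derivative is controlled by their connection components. By freeness of the action, $g$ is close to $1$ where $|\mu(u)|\le\epsilon_0/2$, and by integration in $s$ it is close to $1$ everywhere. So $g=e^\chi$, and the same two bounds show that $\chi$ is small in $W^{3,2}$. Therefore $\chi=0$.
\end{proof}

Define $F_w(\zeta)$ to be the left-hand side of \eqref{general} at $\exp_w\zeta$, transported back to $u$, together with $d_w^*\zeta$. For a flow line $w$ this is a smooth map $W^{2,2}\to W^{1,2}$ near zero. Its derivative at zero is
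\begin{equation}\label{D}
D_w\zeta=\big(D_u\xi+JX_\psi+X_\phi,\ \ \p_s\psi-\nabla_t\phi+d\mu(\xi),\ \ \p_s\phi+\nabla_t\psi+L^*\xi\big),
\end{equation}
where $D_u$ is a Cauchy--Riemann operator on $u^*TM$. Thus $D_w$ is a real linear Cauchy--Riemann operator on $u^*TM\oplus(\g\otimes\mathbb C)$. At the two ends it converges exponentially to $\p_s+A_{\gamma_\pm}$.

An operator $\p_s+i\p_t+S(s,t)$ with invertible symmetric limits is Fredholm, and its index is the difference of the Conley--Zehnder indices of the limits. It is invertible if $S$ is independent of $s$ \cite[\S2]{Sa}. So for $w\in\mathcal M(\fx,\fy)$,
\[
\operatorname{ind}D_w=\cz(\fx)-\cz(\fy),
\]
and $D_w$ is invertible when both $w$ and the datum are constant.

The zeros of $F_w$ are smooth by elliptic regularity. By Lemma~\ref{slice}, the small zeros provide charts for $\mathcal M(\fx,\fy)$, which we use to define its topology. Since $d_w^*d_w$ is invertible, $D_w$ is onto exactly when the linearization of \eqref{general} is onto.

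A datum is \emph{regular} if $D_w$ is onto for every flow line. Its moduli spaces are then manifolds whose dimension is the index. A stretching family is \emph{regular} if the operator enlarged by the derivative in $R$ is always onto.

\section{Convergence to broken flow lines}\label{s5}

A \emph{broken flow line} is a sequence $w^1,\dots,w^m$ of flow lines, each ending at the loop where the next begins. Given times $s^1\ll\dots\ll s^m$, its \emph{pregluing} is formed by translating $w^j$ to $s^j$, and cutting off neighbouring pieces to their common limit near the midpoint between them. These pregluings form a bounded family.

\begin{prop}\label{compact}
Let $w_k$ be flow lines of bounded energy. Suppose that their data converge, with uniform decay at the ends and fixed $H^\pm$, or else are members $\fd_{R_k}$ of a stretching family with $R_k\to\infty$. After passing to a subsequence, there are a broken flow line and times $s_k^j$ with $s_k^{j+1}-s_k^j\to\infty$ such that, modulo gauge:
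\begin{enumerate}
\item $w_k(\cdot+s^j_k)\to w^j$ in $C^\infty_{loc}$;
\item $w_k=\exp_{\tilde w_k}\zeta_k$, where $\tilde w_k$ is the pregluing and $\zeta_k\to0$ in $W^{2,2}$.
\end{enumerate}
One piece solves the equation for the limiting datum. In the stretching case there are instead two such pieces, one for $\fd'$ and one for $\fd''$. All other pieces are nonconstant flow lines of constant data.
\end{prop}

\begin{proof}
The number of disjoint unit intervals carrying energy more than $\epsilon$ is bounded. Take as centres the midpoints of a maximal such collection, together with $0$, or $\pm R_k$ in the stretching case. Pass to a subsequence and merge centres that stay at bounded distance, keeping $0$ or $\pm R_k$. For constant data, omit $0$ unless it is the only centre. Outside a fixed neighbourhood of the remaining centres $s_k^j$, Proposition~\ref{decay} applies.

Normalize at $s_k^1$. Using Lemma~\ref{local} and Proposition~\ref{decay} alternately, we bound all derivatives of $w_k$ on all of $\Theta$. This gives (1).

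On each complementary interval, including the two infinite ones, $w_k$ is exponentially close to a critical loop $\gamma_k$. After passing to a subsequence, $\gamma_k$ converges to the corresponding limit $\gamma$ of the pieces. So $\gamma=g_k^*\gamma_k$ for loops $g_k\to1$. Interpolate these loops near the centres to a gauge transformation on $\Theta$ that tends to $1$. After applying it, $w_k-\tilde w_k$ tends to zero near each centre. It also decays exponentially in the distance to the centres, uniformly and with all derivatives. Dominated convergence gives (2).
\end{proof}

By (2), if all $w_k$ start at one generator, they eventually end at one generator, and the indices of the pieces add up to that of $w_k$. If there is only one piece, Lemma~\ref{slice} shows that the convergence takes place in the charts of Section~\ref{s4}.

\section{Transversality}\label{s6}

\subsection{Admissible pairs}
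For nondegenerate $H$, let $Z\subset S^1\times\mu^{-1}(0)$ be the preimage of the graphs of the $1$-periodic orbits of $\ov H$.

\begin{defn}[\cite{Xu}]\label{adm}
We call $J$ \emph{admissible} if it equals $\fJ$ outside $U$ and satisfies the following condition along $Z$. With respect to \eqref{split}, its off-diagonal blocks vanish, its $\gc$-block is $i$, and the $t$-derivatives of these three blocks vanish.

A nondegenerate $H$ is \emph{admissible} if, for every admissible $J$ and every critical loop, no eigenvector $(\xi,\beta)$ of $\Hs$ with nonzero eigenvalue has $\xi(t)\in\gc$ for all $t$.
\end{defn}

The admissible $J$ form a nonempty, completely metrizable space in the $C^\infty$-topology. Any compactly supported change in $(S^1\times U)\setminus Z$ preserves admissibility.

Every Hamiltonian on $\ov M$ has an invariant lift, obtained by pulling back to $U$ and cutting off. So the next result proves the first assertion of Theorem~\ref{main}(1).

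\begin{prop}\label{lift}
A nondegenerate $H$ can be made admissible by adding a function that vanishes on $\mu^{-1}(0)$.
\end{prop}

\begin{proof}
We work near one critical gauge orbit at a time, represented by $(x,f)$. The form $Q(\zeta,\zeta')=\langle\Hs\zeta,\zeta'\rangle$ is the second variation of the action, and does not involve $J$.

Let $h$ be a section of $\mathfrak h$ along $x$. Then $Q(\cdot,(h,0))$ vanishes on the vectors $(0,\beta)$ and $\rho a$, and hence on $(X_a,0)$. Its value on $(N_b,0)$ does not involve $\dot b$, because $\omega(N_{\dot b},h)=0$. So there are linear maps $T_t\colon\mathfrak h\to\g$ such that
\begin{equation}\label{T}
Q\big((\xi,\beta),(h,0)\big)=\int_{S^1}\langle d\mu(\xi),T_th\rangle\,dt\qquad\text{whenever }\xi\in\gc .
\end{equation}
Add to $H$ a function $\langle\mu,K_t\rangle$, where $K_t\colon M\to\g$ is equivariant, supported in $U$, and zero on $Z$. This leaves the critical loops unchanged and replaces $T_t$ by $T_t-dK_t|_{\mathfrak h}$. The action on $U$ is free, so we can prescribe $T_t$ at will.

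Choose a basis $(e_j)_{j\in\Z/d}$ of $\g$. Choose nonzero bump functions $\chi_n$, supported in disjoint intervals that tend to $t=0$, and so small that $e(t)=\sum_n\chi_n(t)e_{n\bmod d}$ is smooth. Since $\dim\ov M>0$, there are nonzero linear forms $\alpha_t$ on $\mathfrak h$ along $x$. Prescribe $T_th=\alpha_t(h)e(t)$.

Let $J$ be admissible, and suppose that $\zeta=(\xi,\beta)$ satisfies $\Hs\zeta=\kappa\zeta$ with $\kappa\ne0$ and $\xi\in\gc$. Then $d\mu(\xi)=\kappa\beta$. Also $\rho^*\zeta=0$, that is, $L^*\xi=-\dot\beta-[f,\beta]$.

Since $\xi\perp\mathfrak h$, formula \eqref{T} gives $\langle\beta(t),e(t)\rangle\equiv0$. So each function $\langle\beta,e_j\rangle$ vanishes on a sequence of intervals tending to $0$, and $\beta(0)=\dot\beta(0)=0$. Hence $d\mu(\xi)$ and $L^*\xi$ vanish at $t=0$, which forces $\xi(0)=0$. But $(\zeta,0)$ solves the linear ordinary differential equation $(A_\gamma-\kappa)(\zeta,0)=0$. Therefore $\zeta=0$.
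\end{proof}

\subsection{Injective points}
Fix admissible $H$ and $J$. The map $(a,b)\mapsto X_a+J_tX_b$ is injective along $\mu^{-1}(0)$, and hence on an invariant neighbourhood $U_0\Subset U$. Its image is a $G$-invariant complex subbundle $V\subset TM$ over $S^1\times U_0$, which equals $\gc$ along $Z$. For a flow line $w=(u,\Psi)$ put
\[
\bar u(s,t)=(t,[u(s,t)])\in S^1\times M/G .
\]

\begin{lemma}\label{horizontal}
If $w$ is a nonconstant flow line, then $\p_su\notin V$ at points with $s$ arbitrarily large.
\end{lemma}

\begin{proof}
The vector $\zeta=(\p_su,\p_s\Psi,0)$ satisfies $D_w\zeta=0$. The first two components vanish by translation invariance. The third vanishes because $\nabla_t\mu(u)=d\mu(J\p_su)=L^*\p_su$.

Choose $s_0$ with $\zeta(s_0)\ne0$. In a unitary trivialization over $s\ge s_0$, the equation reads $\zeta'+(A+B(s))\zeta=0$. Here $A=A_{\gamma_+}$, and $B(s)$ is a multiplication operator with exponentially decaying norm. As long as $\zeta\ne0$, put
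\[
e=\zeta/\|\zeta\|,\qquad\lambda=\langle Ae,e\rangle,\qquad r=Ae-\lambda e ,
\]
using the norm of $L^2(S^1)$. Then
\[
(\log\|\zeta\|)'=-\lambda-\langle Be,e\rangle,\qquad
\lambda'=-2\|r\|^2-2\langle r,Be\rangle\le-\|r\|^2+\|B\|^2 .
\]
So $\lambda$ is bounded above, $\zeta$ never vanishes, and $\lambda$ has a limit $\kappa\ge-\infty$. Since $\zeta$ is bounded, $\kappa\ge0$. It follows that $\int\|r\|^2<\infty$.

Choose $s_k\to\infty$ with $r(s_k)\to0$. Then $e(s_k)$ is bounded in $W^{1,2}(S^1)$, and a subsequence converges uniformly to a unit vector $(\xi,\beta,0)$ in $\ker(A-\kappa)$. By Lemma~\ref{inv}, $\kappa\neq0$. So $(\xi,\beta)$ is an eigenvector of $\Hs$ with nonzero eigenvalue, and by admissibility $\xi(t_0)\notin\gc$ for some $t_0$. Hence $\p_su(s_k,t_0)\notin V$ for large $k$.
\end{proof}

\begin{lemma}\label{uc}
Let $w$ and $w'$ be flow lines, and let $W\subset u^{-1}(U_0)$ be open and connected. If $\bar u=\bar u'$ on a nonempty open subset of $W$, then $\bar u=\bar u'$ on $W$.
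\end{lemma}

\begin{proof}
Choose a local slice $S\subset U_0$ for the action, and coordinates on $M$ in which $S$ is a linear subspace. Near a point of $\Theta$ mapped into $GS$, change gauge so that $u$ takes values in $S$. The first equation of \eqref{general} determines $X_\Phi+JX_\Psi$. So $\Phi$ and $\Psi$ are smooth functions of $(t,u,du)$.

Apply $\p_s-J\p_t$ to that equation. The result is
\[
\Delta u+X_{\p_s\Phi+\p_t\Psi}+JX_{\p_s\Psi-\p_t\Phi}=F_0(t,u,du).
\]
By the second equation of \eqref{general}, the third term is also a function of $(t,u,du)$. The first term is tangent to $S$, and the second is tangent to the orbits. Projecting onto $TS$ along the orbits gives
\[
\Delta u=F(t,u,du),
\]
where $F$ is smooth and does not depend on the flow line.

Consider the set of points of $W$ at which $\bar u$ and $\bar u'$ agree to infinite order. It is nonempty and closed in $W$. It is open by (A), applied to the difference of two solutions of the last equation.
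\end{proof}

We call $z\in\Theta$ an \emph{injective point} if $\bar u^{-1}(\bar u(z))=\{z\}$.

\begin{prop}\label{inj}
For every nonconstant flow line there is a nonempty open set $\Omega\subset u^{-1}(U_0)$ such that $\bar u|_\Omega$ is an embedding that avoids $Z/G$, and the injective points are dense in $\Omega$.
\end{prop}

\begin{proof}
Choose $s_1$ so that $u$ maps $W=(s_1,\infty)\times S^1$ into $U_0$. By Lemma~\ref{horizontal}, $\p_su\notin V$ at some point of $W$. There $\p_s\bar u\ne0$, so after moving the point slightly in $s$ we may assume that its image is not in $Z/G$. Let $\Omega$ be a small rectangle around it. Then $\p_su\notin V$ on $\Omega$, and $\bar u|_\Omega$ is an embedding that avoids $Z/G$. We may also assume that $\bar u|_\Omega$ has a smooth left inverse $\pi$, defined near $\bar u(\Omega)$, which preserves $t$.

Suppose that a closed disc $P\subset\Omega$ contains no injective point. The set $K=\bar u^{-1}(\bar u(P))\setminus\Omega$ is compact, because $\bar u$ converges to $Z/G$ at both ends. The smooth map $\pi\circ\bar u$ is defined near $K$ and sends $K$ onto $P$. By Sard's theorem, the image of its critical points in $K$ is a compact null set. Cover the rest of $K$ by countably many closed discs on which $\pi\circ\bar u$ is a diffeomorphism. By Baire's theorem, the part of $K$ in one of these discs has an image with interior.

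Inverting there, we obtain a smooth function $\sigma(s,t)\ne s$ and a smooth map $g$ into $G$, defined on an open disc in $P$, with
\[
u(\sigma(s,t),t)=g(s,t)\,u(s,t).
\]
Put $v=\p_su(s,t)$ and $v'=g^{-1}\p_su(\sigma,t)$. Differentiate, and use $\p_tu\equiv J\p_su+Y_H\pmod V$. This gives
\[
\sigma_sv'\equiv v,\qquad\sigma_tv'+Jv'\equiv Jv\pmod V .
\]
The first relation shows that $v'\ne0$ in the complex vector space $TM/V$. Together the two give $(\sigma_t+(1-\sigma_s)J)v'=0$ in this space. Hence $\sigma=s+\tau$ for a constant $\tau\ne0$.

By Lemma~\ref{uc}, applied to $w$ and its translate, $\bar u(s+\tau,t)=\bar u(s,t)$ on $W$. So $\bar u$ is periodic on $W$. As it converges to $Z/G$, it takes values in $Z/G$. This contradicts the choice of $\Omega$.
\end{proof}

\subsection{Generic data}
Part (a) of the next theorem completes the proof of Theorem~\ref{main}(1). For continuation maps we perturb $\nu$, because a change of $J$ does not affect a solution with $\p_su\equiv0$.

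\begin{thm}\label{generic}
\begin{enumerate}
\item[(a)] If $H$ is admissible, then $(J,H)$ is regular for a residual set of admissible $J$.
\item[(b)] Every datum can be made regular by perturbing $\nu$.
\item[(c)] Every stretching family with $\fd_0$ regular can be made regular by perturbing $\nu_R$ for $R>0$.
\end{enumerate}
\end{thm}

\begin{proof}
In (b) we allow invariant perturbations supported in $\ov U_0$ whose derivatives are all $O(e^{-|s|})$. In (c) we require them to be $O(e^{-R-|s|})$ and to vanish at $R=0$. In all three cases the space of perturbations is completely metrizable.

\emph{Step 1: the perturbations span the cokernel of $D_w$.} We may ignore constant flow lines in (a), and the parameter $R=0$ in (c). Let $(\eta,\theta_1,\theta_2)\in\ker D_w^*$ be orthogonal to all variations of the equation. We claim that $\eta$ vanishes on a nonempty open subset of $u^{-1}(U_0)$. In (b) and (c) this is immediate, since $\nu$ can be varied freely near any point of $\Theta\times U_0/G$.

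In (a), a variation $E$ of $J$ is symmetric and anticommutes with $J$, and the orthogonality condition is
\[
\int_\Theta\langle E_t(u)J\p_su,\eta\rangle=0 .
\]
Suppose that $\eta(z)\ne0$ at an injective point $z\in\Omega$. Since $\p_su(z)\ne0$, there is such an endomorphism with $EJ\p_su=\eta$ at $z$ \cite[Lemma 3.2.2]{MS}. Extend it invariantly, and multiply it by an invariant bump function concentrated near $\bar u(z)$. The map $\bar u$ is proper over the complement of $Z/G$. So the integrand is supported near $z$ and the integral is positive, a contradiction. By density, $\eta=0$ on $\Omega$. This proves the claim.

On the open set where $\eta=0$, formula \eqref{D} shows that the first component of the adjoint equation is $JX_{\theta_1}+X_{\theta_2}=0$. Thus $\theta_1=\theta_2=0$ there. (In (b) and (c) we take this set far out on the end, where $J$ is close to $J^+$ and $\mu(u)$ is small.) By (A), $(\eta,\theta_1,\theta_2)$ vanishes identically.

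\emph{Step 2: Sard's theorem.} Let $\mathcal K_n(\fd)$ be the set of gauge classes of flow lines with $|\p_sw|\le ne^{-|s|/n}$, and with $R\le n$ in case (c). By Proposition~\ref{decay}, every flow line lies in some $\mathcal K_n$. These flow lines cannot break. So by Proposition~\ref{compact}, if $\fd_k\to\fd$, any sequence $w_k\in\mathcal K_n(\fd_k)$ has a subsequence converging in $\mathcal K_n(\fd)$. Surjectivity is an open condition. Hence the set $\mathcal O_n$ of perturbations for which it holds throughout $\mathcal K_n$ is open.

To prove density, fix $\fd$. By Step 1 and compactness, finitely many variations span the cokernels along $\mathcal K_n(\fd)$. They generate a family $\fd^p$, with $p\in\R^N$. The solutions $(p,w)$ near $\{0\}\times\mathcal K_n(\fd)$ form a smooth finite-dimensional manifold, which contains $\{p\}\times\mathcal K_n(\fd^p)$ for all small $p$. By Sard's theorem, the projection to $\R^N$ has arbitrarily small regular values, and these lie in $\mathcal O_n$.

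Therefore $\bigcap_n\mathcal O_n$ is residual.
\end{proof}

\section{The homology}\label{s7}

\subsection{Orientations and gluing}
We use the theorem of Floer and Hofer \cite{FH}. Consider Cauchy--Riemann operators on Hermitian bundles over $\Theta$, whose ends are identified with given invertible asymptotic operators. Their determinant lines can be oriented continuously, invariantly under isomorphisms that respect the ends, and compatibly with the linear gluing maps $\det D_1\otimes\det D_2\to\det(D_1\#D_2)$. Translation invariant operators then carry their canonical orientation.

Fix one loop in each critical gauge orbit. Since $LG$ acts freely, the ends of $D_w$ are canonically identified with the operators $A_\gamma$ of these loops. So $\det D_w$ has a gauge invariant orientation that does not depend on caps. For a stretching family we orient the enlarged operator by $\R\p_R\otimes\det D_w$.

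From now on all pairs, data and families are regular. There are three kinds of rigid objects, each of which has a sign:
\begin{enumerate}
\item[(F)] flow lines of index $1$ for a pair, modulo translation, where the sign compares $\p_sw$ with the orientation;
\item[(C)] flow lines of index $0$ for a datum;
\item[(P)] solutions $(R,w)$ of index $-1$ for a stretching family.
\end{enumerate}
In each setting, no smaller index occurs, apart from the constant flow lines of a pair. By \eqref{energy} and Proposition~\ref{compact}, only finitely many rigid objects of a given kind go from a given $\fx$ to generators above a given action level. For the same reasons, the one-dimensional moduli spaces are compact up to broken flow lines of the following types:
\begin{itemize}
\item FF, for a pair, modulo translation;
\item FC and CF, for a datum;
\item FP and PF, and CC at $R=\infty$, for a stretching family.
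\end{itemize}

\begin{prop}\label{glue}
Each such broken flow line is the limit of exactly one end of the moduli space. Let $\varepsilon$ be the product of the signs of its pieces. The boundary orientation of this end is $\varepsilon$ for types FC and CC, and $-\varepsilon$ for types CF, FP and PF. For type FF it is $\varepsilon$ times a universal sign.
\end{prop}

\begin{proof}
Translate each F-piece $w^j$ so that $\p_sw^j(0)\ne0$. When it is placed at time $s^j$, add the scalar equation
\begin{equation}\label{pin}
\A(w(s^j))=\A(w^j(0)),
\end{equation}
where $\A$ is the action of its own Hamiltonian. For a P-piece, add $R$ as an unknown. With these additions, the linearized operator $\widehat D_j$ of each piece is invertible.

Place the pieces at distance $2T$. In types FF and CC put them at $\mp T$, taking $R=T$ in type CC. Otherwise put the C-piece or P-piece at $0$. Let $w_T$ be the pregluing, and let $\widehat F_T$ be $F_{w_T}$ with the same additions. By Proposition~\ref{decay}, $\widehat F_T(0)=O(e^{-\delta T})$. The second derivatives of $\widehat F_T$ are bounded uniformly in $T$.

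Choose functions with $\beta_1^2+\beta_2^2=1$ that vary only in the middle third of the neck, with derivatives $O(1/T)$. Then $\sum_j\beta_j\widehat D_j^{-1}\beta_j$ is a left and right inverse of $d\widehat F_T(0)$, up to an error $O(1/T)$. By the implicit function theorem, for large $T$ the map $\widehat F_T$ has exactly one zero in a ball of fixed radius. This zero depends continuously on $T$ and tends to $0$.

Conversely, consider a sequence converging to the broken flow line. Near each F-piece the action crosses the level \eqref{pin} transversally, exactly once. These crossing times, or $R$ in type CC, determine parameters $T_k\to\infty$. By Proposition~\ref{compact}(2) and Lemma~\ref{slice}, the members of the sequence are eventually the zeros just constructed. So $T$ parametrizes exactly one end.

Under linear gluing, the kernel element $\p_sw^j$ becomes a tangent vector that decreases $s^j$ at unit rate, up to $o(1)$. So increasing $T$ corresponds to $+\p_sw^1$ for an F-piece on the left, and to $-\p_sw^2$ for one on the right. This gives the signs for FF, FC, CF and PF. In type FP there is one more minus sign, from moving $\p_R$ past the odd line $\det D_{w^1}$. In type CC the outward direction is $\p_R$.
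\end{proof}

\subsection{The boundary operator}
For a regular pair put
\[
\delta_J\fx=\sum_{\cz(\fy)=\cz(\fx)-1}\#\big(\mathcal M(\fx,\fy)/\R\big)\,\fy .
\]
By the finiteness noted above, this sum lies in $VCF_*$. The counts are $\Gamma$-invariant, so $\delta_J$ extends $\Lambda_\Z$-linearly. The coefficient of a generator in $\delta_J^2\fx$ is the signed number of broken flow lines of type FF. By Proposition~\ref{glue} it is, up to sign, the signed number of boundary points of a compact oriented $1$-manifold. Hence $\delta_J^2=0$, which proves Theorem~\ref{main}(2).

\subsection{Continuation maps}
By Theorem~\ref{generic}(b), any two regular pairs are joined by a regular datum $\fd$. Counting its objects of type C defines a $\Lambda_\Z$-linear map $\cont_\fd$ of degree zero. When $\nu=0$, this is the continuation map of \cite{Xu}. The ends of types FC and CF give
\[
\cont_\fd\circ\delta=\delta\circ\cont_\fd .
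\]
If $\fd$ is constant, the only flow lines of index zero are the constant ones, and they have sign $+1$. So $\cont_\fd$ is then the identity.

Now let $\fd'$, $\fd''$ and $\fd$ be regular data joining three regular pairs: the first to the second, the second to the third, and the first to the third. By Theorem~\ref{generic}(c), there is a regular stretching family for $\fd'$ and $\fd''$ with $\fd_0=\fd$. Counting its objects of type P defines a $\Lambda_\Z$-linear map $\mathsf K$ of degree one. Its one-dimensional moduli spaces have boundary at $R=0$, with outward direction $-\p_R$, and ends of types CC, FP and PF. By Proposition~\ref{glue},
\begin{equation}\label{homotopy}
\cont_{\fd''}\circ\cont_{\fd'}-\cont_{\fd}=\delta\mathsf K+\mathsf K\delta .
\end{equation}

Taking $\fd''$ constant in \eqref{homotopy} shows that, up to chain homotopy, a continuation map depends only on the two pairs. Taking $\fd$ constant shows that it is a chain homotopy equivalence. The general case is the composition law.

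Regular pairs exist by part (1), so the induced isomorphisms define $VHF_*(M,\mu;\Lambda_\Z)$. This proves Theorem~\ref{main}(3). \qed

\end{document}
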